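\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algorithmic}
\usepackage{natbib}
\usepackage[hidelinks]{hyperref}
\setcitestyle{authoryear,open={[},close={]}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem*{main}{Main Theorem}
\newtheorem*{informal}{Theorem}
\newtheorem*{rem}{Remark}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\SW}{\mathrm{SW}}
\newcommand{\LW}{\mathrm{LW}}

\title{Tight Welfare Guarantees for the Combinatorial Clock Auction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the efficiency of the combinatorial clock auction, an ascending auction with item prices and package bids whose variants are widely used to sell spectrum. Suppose that $n$ bidders compete for $m$ items, bid truthfully, and want at most $C$ items each, and that price increments are proportional to demand. Bousquet, Cai, Hunkenschr\"oder, and Vetta (2016) showed that the welfare ratio is then $O(C^2\log n\log^2 m)$, but its true order remained unknown. We prove that it is $\Theta(\min(C,\sqrt m)+\log m)$. In particular, the ratio is $\Theta(\log m)$ for unit-demand bidders and $\Theta(\sqrt m)$ for arbitrary valuations, where the latter is the best possible for any ascending auction with item prices. We also show that the logarithmic term disappears if bidders finally raise their clock bids to their values, and that the same bound as in our main theorem holds for liquid welfare under budget constraints.
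\end{abstract}

\section{Introduction}
Spectrum licenses are often worth more together than apart. When they are sold separately, a bidder risks winning only a useless part of the bundle that she needs. The \textit{combinatorial clock auction} (CCA) of \citet{PRRS2003} removes this risk while keeping prices simple. Each item has an ascending price, each bidder names one bundle per round, and the auctioneer finally accepts the most profitable compatible set of bids from all rounds. Extensions of this format \citep{ACM2006,C2013} have been used in major spectrum sales in many countries.

Its efficiency is much less understood than that of auctions with item bidding. In those auctions, an item that has received a bid is eventually sold, so that high prices certify high welfare. This argument fails for the CCA. A few bidders can raise the prices of many items, drive the others out, and leave most of these items unsold.

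\citet{BCHV2016} obtained the first welfare guarantee for the CCA. Their work identified two design choices that matter:
\begin{itemize}
\item The increment of a price should be proportional to the demand for the item. With fixed increments, the loss can be polynomial in the number of bidders, even for unit-demand bidders.
\item The clock should run until the current bids are compatible with each other and with the revenue-maximizing allocation. Stopping as soon as the current bids are disjoint can give arbitrarily poor welfare.
\end{itemize}
With these choices, they proved a polylogarithmic guarantee when bidders want small bundles. However, their upper and lower bounds do not match even for unit-demand bidders, and the upper bound grows quadratically with the bundle size. This study determines the efficiency of the same auction up to an absolute constant, for every bundle size and every number of items.

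\subsection{How Much Welfare Can the Clock Lose?}
Following \citet{BCHV2016}, we assume \textit{truthful bidding}: in every round, each bidder names a bundle that maximizes her utility at the current prices. They motivate this assumption by the revealed-preference activity rules that accompany the CCA. The \textit{welfare ratio} is the worst-case ratio of the optimal social welfare (SW) to the SW of the auction.

Let $n$ be the number of bidders, $m$ the number of items, and $C$ the largest size of a bundle that a bidder wants. \citet{BCHV2016} proved that the welfare ratio is $O(C^2\log n\log^2m)$. They also gave, for each $C$, arbitrarily large instances with ratio $\Omega(C\log m/\log\log m)$. These results leave open whether the loss is quadratic in $C$, whether it grows with $n$, and which power of $\log m$ is correct. They give no sublinear guarantee when bundles may be large.

\subsection{Our Contributions}
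Our main result answers all of these questions.

\begin{main}
For all $m\geq 2$ and $1\leq C\leq m$, the welfare ratio of the CCA is
\[
\Theta\bigl(\min(C,\sqrt m)+\log m\bigr).
\]
The upper bound holds for any number of bidders. The term $\min(C,\sqrt m)$ is necessary even for additive bidders, and the term $\log m$ is necessary even for unit-demand bidders.
\end{main}

Thus, the losses from large bundles and from many items \textit{add} rather than multiply. For each fixed $C$, our lower bound exceeds the previous one as $m$ grows. Our upper bound also shows that a lower bound of the form $\Omega(C\log m/\log\log m)$, with an absolute constant, can hold only in the range $C=O(\log\log m)$.

The case $C=m$ imposes no restriction on monotone valuations, and the ratio is then $\Theta(\sqrt m)$. \citet{BN2010} showed that no ascending auction with item prices guarantees more than an $O(\max(1/n,1/\sqrt m))$ fraction of the optimal SW. Hence, as a function of $m$, the CCA is optimal in this class up to a constant factor.

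The upper bound follows from an inequality that charges the lost welfare to the revenue.
\begin{informal}[Theorem \ref{key}, Informal]
The optimal SW is at most the total utility of bidders at the final prices plus $O(\min(C,\sqrt m)+\log m)$ times the revenue.
\end{informal}

Our technical contribution starts from a simple fact. Under proportional increments, the price of a bid bounds the number of \textit{earlier} bids that share an item with it. Processing the bids backward in time, we deduce that few bids are expensive. Processing them forward, we bound the Euclidean norm of the prices created by the remaining bids. Together, these bounds show that the total utility falls by about a constant times the revenue whenever the elapsed time doubles.

The argument uses little about the behavior of bidders, and it extends to liquid welfare under budget constraints. It also shows that a supplementary round on the bundles already named improves the ratio to $\Theta(\min(C,\sqrt m))$, which is a constant for bundles of bounded size.

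\subsection{Related Works}
\paragraph{Combinatorial Clock Auctions.}
The closest work is that of \citet{BCHV2016}, whose model we adopt. Lemma \ref{final} below is essentially theirs. The idea that low revenue forces utilities to fall slowly over geometrically growing periods comes from their time-amplifying lemma. They apply it to bidders with similar values, using a greedy allocation in decreasing order of price. Our Proposition \ref{doubling} treats all values at once, and its proof uses the order of time instead. \citet{BSZ2013} studied the inefficiency of the original format and proposed a variant with efficient equilibria. Strategic behavior in the two-stage format of \citet{ACM2006} was analyzed by \citet{LS2016} and \citet{JK2019}.

\paragraph{Ascending Auctions with Item Prices.}
For gross substitutes, ascending auctions reach efficient allocations \citep{KC1982,GS2000,M2000,A2006}. For general valuations, an $O(\sqrt m)$-approximation can be computed with polynomially many demand queries \citep{BN2009}, and the limits of ascending prices were studied by \citet{BN2010}. Clock auctions with a personal price for each single-parameter bidder (e.g., \citep{FGGS2022}) form a different class of mechanisms.

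\paragraph{Packing with Ordered Conflicts.}
We use two standard tools for graphs in which each vertex has few earlier neighbors: greedy selection in reverse order and first-fit coloring. Orderings of this kind have been used for winner determination and other packing problems by \citet{AADK2002} and \citet{YB2012}. In our setting, the auction itself supplies the ordering.

\subsection{Organization of the Paper}
Sections 2 and 3 describe the market and the auction. Section 4 derives the upper bound from our key inequality and gives the lower bound for additive bidders. Section 5 gives the lower bound for unit-demand bidders and completes the proof of Main Theorem. Section 6 treats supplementary rounds, budgets, and nonuniform increments, and Section 7 discusses the remaining questions. The key inequality is proved in Section 8. Two proofs for Section 6 appear in the appendix.

\paragraph{Notation.}
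All logarithms have base 2. For a vector $x\in\mathbf R_+^M$ and a set $S\subseteq M$, we write $x(S):=\sum_{j\in S}x_j$. The Euclidean norm, the maximum norm, and the inner product are denoted by $\|x\|_2$, $\|x\|_\infty$, and $\langle x,y\rangle$, respectively.

\section{Our Model}
There are $n$ bidders and a set $M$ of $m\geq2$ indivisible items. Bidder $i$ has a monotone valuation $v_i:2^M\to\mathbf R_+$ with $v_i(\emptyset)=0$. We assume that valuations are \textit{$C$-bounded} for an integer $1\leq C\leq m$: every set $S$ has a subset $S'$ with $|S'|\leq C$ and $v_i(S')=v_i(S)$. Every valuation is $m$-bounded, and the $1$-bounded valuations are exactly the unit-demand ones. Throughout the paper, let
\[
K:=\min(C,\sqrt m)\quad\text{and}\quad \Gamma:=37K+62\log m+31.
\]

An allocation assigns pairwise disjoint sets $X_1,\ldots,X_n$ to the bidders, and its SW is $\sum_i v_i(X_i)$. Let $\OPT$ denote the optimal SW. For prices $p\in\mathbf R_+^M$, the utility of bidder $i$ at $p$ is
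\[
u_i(p):=\max_{S\subseteq M}\{v_i(S)-p(S)\}.
\]
This function is nonnegative and nonincreasing in $p$, and the maximum is attained by a set of size at most $C$. A \textit{truthful} bidder names such a maximizer if $u_i(p)>0$, breaking ties arbitrarily. If $u_i(p)=0$, she names $\emptyset$, and we say that she has dropped out.

The auction has a base increment $\varepsilon>0$. We call $\varepsilon$ \textit{fine} if every positive value $v_i(S)$ is at least $nm\varepsilon$. The \textit{welfare ratio} for given $C$ and $m$ is the supremum of $\OPT$ divided by the SW of the auction. The supremum is over all $n$, all $C$-bounded valuations with $\OPT>0$, all fine increments, and all truthful executions.

\begin{rem}
\citet{BCHV2016} assume that all values are multiples of $Q\varepsilon$ for an integer $Q\geq n^3m^2$. This implies that $\varepsilon$ is fine. Our lower bounds use rational values and allow arbitrarily small rational increments, so Main Theorem also holds under their convention.
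\end{rem}

\section{The Combinatorial Clock Auction}
\subsection{Mechanism}
Let $p^t$ be the prices after round $t$, and let $S_i^t$ be the set that bidder $i$ names in round $t$. A \textit{bid} is a pair $b=(i,t)$ with $S_i^t\neq\emptyset$. We denote its bidder, round, and bundle by $i_b$, $t_b$, and $S_b$, respectively. Its \textit{price} is $p^{t_b-1}(S_b)$. Two distinct bids \textit{conflict} if they have the same bidder or their bundles intersect. A \textit{packing} is a set of pairwise nonconflicting bids, and its \textit{revenue} is the sum of their prices.

Algorithm \ref{CCA} describes the auction. Choosing an inclusion-maximal packing in line 6 only determines the treatment of bids with price zero.

\begin{algorithm}[htb]
\caption{The CCA of \citet{PRRS2003} with the increments of \citet{BCHV2016}}
\label{CCA}
\begin{algorithmic}[1]
\STATE $p_j^0:=0\ (j\in M)$.
\FOR{$t=1,2,\ldots$}
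\STATE Each bidder $i$ names a set $S_i^t$ at prices $p^{t-1}$.
\STATE $p_j^t:=p_j^{t-1}+\varepsilon\,|\{i\colon j\in S_i^t\}|\ (j\in M)$.
\IF{$S_1^t,\ldots,S_n^t$ are pairwise disjoint}
\STATE Among the packings of maximum revenue, choose an inclusion-maximal one $P$.
\IF{$S_b\cap S_i^t=\emptyset$ for all $b\in P$ and all $i\neq i_b$}
\STATE For each $b\in P$, sell $S_b$ to bidder $i_b$ at the price of $b$, and stop.
\ENDIF
\ENDIF
\ENDFOR
\end{algorithmic}
\end{algorithm}

The auction stops in any round without bids. Under truthful bidding, each bid raises the price of an item that costs less than $\max_i v_i(M)$, and thus the auction terminates. Let $T$ be the last round, and let $R$ and $\SW$ be the revenue and the SW of the output. Note that $R$ is the maximum revenue of a packing. We write $u_i^t:=u_i(p^t)$, and we set $p^t:=p^T$ for $t>T$.

\subsection{Properties of the Final Allocation}
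The stopping rule protects the bidders who remain at the end.

\begin{lemma}[cf.\ \citet{BCHV2016}]
\label{final}
Every bidder who bids in round $T$ wins a bundle. Under truthful bidding, it holds that $\sum_i u_i^T\leq \SW-R$.
\end{lemma}
\begin{proof}
Suppose that bidder $i$ bids in round $T$ and wins nothing. By line 7, adding $(i,T)$ to $P$ gives a larger packing with at least the same revenue. This contradicts the choice of $P$.

A truthful bidder with $u_i^T>0$ has $u_i^{T-1}>0$, so she bids in round $T$ and wins. Moreover, each winning bid $b=(i,t)$ satisfies $v_i(S_b)-p^{t-1}(S_b)=u_i^{t-1}\geq u_i^T$. Summing over the winning bids gives the inequality.
\end{proof}

\section{Efficiency Guarantees for the Combinatorial Clock Auction}
The goal of this section is the following upper bound.

\begin{theorem}
\label{upper}
Under truthful bidding, it holds that
\[
\OPT\leq \SW-R+\Gamma\,(R+2nm\varepsilon).
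\]
If $\varepsilon$ is fine, then $\OPT\leq 3\Gamma\cdot\SW$.
\end{theorem}

The first inequality says more than a bound on the ratio. For every $\delta\in(0,1)$, either the auction attains $(1-\delta)\OPT$, or its revenue alone is at least $\delta\,\OPT/\Gamma-2nm\varepsilon$. Table \ref{comparison} compares the resulting ratios with the previous guarantee.

\begin{table}[htb]
\centering
\renewcommand{\arraystretch}{1.2}
\caption{Welfare ratios of the CCA}
\label{comparison}
\smallskip
\begin{tabular}{|c|c|c|}
\hline
\textbf{Valuations} & \textbf{\citet{BCHV2016}} & \textbf{Our Result}\\
\hline
Unit-demand & $O(\log n\log^2m)$ & $\Theta(\log m)$\\
\hline
$C$-bounded & $O(C^2\log n\log^2m)$ & $\Theta(\min(C,\sqrt m)+\log m)$\\
\hline
Arbitrary & $O(m^2\log n\log^2m)$ & $\Theta(\sqrt m)$\\
\hline
\end{tabular}
\end{table}

The next example shows that the term $K$ is necessary. It uses the familiar device of one item for each pair of bidders.

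\begin{example}
\label{additive}
Suppose that $K\geq4$, and let $q:=\lfloor K/2\rfloor$. There are $q$ additive bidders. Each bidder has $q$ personal items of value $1$ each. Each pair of bidders has one shared item of value $4$ to both of them. All other values are zero. A bidder values $2q-1\leq C$ items, and at most $3q^2/2\leq m$ items have any value. Let $1/\varepsilon$ be a large integer, and let each bidder name exactly the items whose values exceed their prices.

The price of each shared item rises by $2\varepsilon$ per round and reaches $4$ after $2/\varepsilon$ rounds. The personal items reach their values earlier, so no bid is made after this time. Hence, every bid contains all shared items of its bidder, and any two bids conflict. The auction has a single winner, whose value is at most $q+4(q-1)\leq5q$. On the other hand, $\OPT=q^2+2q(q-1)\geq2q^2$. The ratio is at least $2q/5=\Omega(K)$.
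\end{example}

Theorem \ref{upper} follows from the next inequality. For use in Section 6, we state it under a condition weaker than truthful bidding:
\begin{equation}
\label{weak}
|S_i^t|\leq C\quad\text{and}\quad v_i(S_i^t)\geq u_i^{t-1}\qquad(1\leq i\leq n,\ 1\leq t\leq T).
\end{equation}
This condition compares the \textit{value} of the named set with the best available \textit{utility}. In particular, a bidder with positive utility must bid.

\begin{theorem}
\label{key}
Every terminating execution of Algorithm \ref{CCA} that satisfies \eqref{weak} also satisfies
\[
\OPT\leq\sum_i u_i^T+\Gamma\,(R+2nm\varepsilon).
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{upper}]
Truthful bidding satisfies \eqref{weak}, so the first inequality follows from Theorem \ref{key} and Lemma \ref{final}. By $R\leq\SW$ and $\Gamma\geq1$, we obtain $\OPT\leq\Gamma(\SW+2nm\varepsilon)$. Suppose that $\OPT>0$ and $\varepsilon$ is fine. Some bid is made in round 1, and hence the output is nonempty. Every bid has positive value, which gives $\SW\geq nm\varepsilon$. Therefore, $\OPT\leq3\Gamma\cdot\SW$.
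\end{proof}

We prove Theorem \ref{key} in Section 8, in four steps.
\begin{itemize}
\item Section 8.1 bounds the number of earlier bids that conflict with a given bid.
\item Section 8.2 splits the prices into the contributions of expensive and cheap bids. The former has a small sum, and the latter has a small Euclidean norm.
\item Section 8.3 bounds the decrease in utilities between rounds $s$ and $2s$.
\item Section 8.4 chooses a starting round for each bidder and sums over $O(\log m)$ doublings.
\end{itemize}

\section{A Logarithmic Lower Bound for Unit-Demand Bidders}
We now show that the term $\log m$ is also necessary.

\begin{theorem}
\label{lower}
For every $m\geq256$, there is a market with $m$ items and $n\leq\log m$ unit-demand bidders with rational values such that, for every $\varepsilon\leq1/n$, truthful bidding gives
\[
\OPT\geq\frac{\log m}{25000}\cdot\SW.
\]
Here, bidders break ties by a common fixed order of the items.
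\end{theorem}

In our market, most bidders move through larger and larger batches of less and less valuable items, always at low prices. Smaller groups follow them and raise the prices of the batches left behind, so that they have no reason to return. The groups that bid higher are exponentially smaller.

\subsection{Construction}
Let $N=2^{D+1}$ be the largest power of two with $4^N\leq m$. Then $N\geq4$ and $N>(\log m)/4$. There are $D+1$ classes of bidders. For $d=0,1,\ldots,D$, define
\[
k_d:=N/2^d,\qquad \lambda_d:=2-\frac1{d+1},\qquad A_d:=120(d+1)^3.
\]
Class $d$ consists of $k_d\geq2$ identical bidders, so that $n<2N\leq\log m$. The items are as follows:
\begin{itemize}
\item For $r=0,1,\ldots,N-1$, \textit{batch} $r$ has $N2^r$ items. Class $d$ values each of them at $\lambda_d(N-r)$.
\item Each class $d<D$ has $k_d$ \textit{fallback} items. This class values each of them at $A_d$, and the other classes value them at zero.
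\end{itemize}
These are at most $N(2^N+1)\leq4^N$ items. The remaining items have no value.

The members of a class always name the same item. Hence, the auction continues until every bidder has dropped out.

\subsection{Prices of Bids}
Let $g_d^t$ be the maximum of zero and the utilities that class $d$ can obtain from batch items at prices $p^t$. We define the \textit{position} of class $d$ by $x_d^t:=N-g_d^t/\lambda_d$. It lies in $[0,N]$ and is nondecreasing in $t$. By definition, every item $j$ in batch $r$ satisfies
\begin{equation}
\label{position}
p_j^t\geq\lambda_d(x_d^t-r),
\end{equation}
with equality if class $d$ bids on $j$ in round $t+1$. The next lemma shows that class $d+1$ stays close enough to class $d$ to keep the bids of class $d$ low.

\begin{lemma}
\label{lowbids}
For $d<D$, every bid of class $d$ on a batch item has price at most $112(d+1)^3$.
\end{lemma}
\begin{proof}
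Suppose that class $d$ bids on an item in batch $r$ in round $t+1$. Let $x:=x_d^t$ and $x':=x_{d+1}^t$. The price is $\lambda_d(x-r)$, and we have $r\leq x<N$. Applying \eqref{position} to class $d+1$ gives $\lambda_d(x-r)\geq\lambda_{d+1}(x'-r)$, or equivalently,
\begin{equation}
\label{lag}
(\lambda_{d+1}-\lambda_d)(x-r)\leq\lambda_{d+1}(x-x').
\end{equation}
In particular, $x'\leq x<N$, so class $d+1$ has bid in each of the first $t$ rounds.

We claim that $x-x'\leq d+14$. We may assume that $x\geq1$. By \eqref{position}, every item in batch $\lfloor x\rfloor-1$ has price at least $1$. The sum of all prices is at most $n\varepsilon t\leq2N\varepsilon t$, and hence
\begin{equation}
\label{timelow}
\varepsilon t\geq 2^{\lfloor x\rfloor-2}\geq2^{x-3}.
\end{equation}

Class $d+1$ has contributed exactly $k_{d+1}\varepsilon t$ to the sum of all prices. By the equality case of \eqref{position}, it has bid on batch $a$ only if $a\leq x'$, and only at prices at most $2(x'-a)$. A price rises by at most $n\varepsilon\leq1$ in one round. Thus, the contribution of this class to batch items is at most
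\[
\sum_{a=0}^{\lfloor x'\rfloor}N2^a\bigl(2(x'-a)+1\bigr)\leq N2^{x'}\sum_{h\geq0}2^{-h}(2h+3)=10N2^{x'}.
\]
Its contribution to fallback items is at most $k_{d+1}(A_{d+1}+1)$. Using $(d+2)^3\leq16\cdot2^d$, we obtain
\[
\varepsilon t\leq20\cdot2^{d+x'}+120(d+2)^3+1\leq1941\cdot2^{d+x'}\leq2^{d+x'+11}.
\]
Together with \eqref{timelow}, this proves the claim.

Finally, we have $\lambda_{d+1}-\lambda_d=1/((d+1)(d+2))$ and $\lambda_d\lambda_{d+1}\leq4$. By \eqref{lag}, the price satisfies
\[
\lambda_d(x-r)\leq4(d+1)(d+2)(d+14)\leq112(d+1)^3.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
Fix $d<D$. Since all bidders drop out, each fallback item of class $d$ has a final price of at least $A_d$. Consider the last round in which its price rose. In that round, every member of class $d$ bid on it at a price of at least $A_d-1$.

Suppose that a member of class $d$ wins a batch item. Then one of the $k_d$ fallback items of her class is unsold. By Lemma \ref{lowbids}, replacing her winning bid with her last bid on this item increases the revenue, which is impossible. Hence, she obtains value at most $A_d$. Each of the two bidders in class $D$ obtains value at most $2N$. Since $\sum_{d\geq0}(d+1)^32^{-d}=52$, we have
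\[
\SW\leq\sum_{d<D}k_dA_d+4N\leq6244N.
\]
Giving batch $0$ to class $0$ shows that $\OPT\geq N^2$. The ratio is at least $N/6244\geq(\log m)/25000$.
\end{proof}

Unit-demand valuations are $C$-bounded for every $C$, and the welfare ratio is always at least $1$. Thus, Example \ref{additive} and Theorem \ref{lower} give the lower bound $\Omega(\max(K,\log m))$ for all $C$ and $m$. Together with Theorem \ref{upper}, this proves Main Theorem.

\section{Further Extensions}
We consider three features of clock auctions in practice. In each case, the stopping rule remains that of Algorithm \ref{CCA}.

\subsection{Supplementary Round}
In the format of \citet{ACM2006}, the clock is followed by a stage in which bidders report values for bundles. We consider a minimal version of this stage. After a truthful execution of Algorithm \ref{CCA}, each bidder reports her true value for the bundles that she has already named, and the auctioneer chooses a packing of maximum total value. Let $\SW^+$ be this value. Truthful reports on further bundles can only increase it.

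\begin{theorem}
\label{supplementary}
It holds that $\OPT\leq8K(\SW^++2nm\varepsilon)$. The welfare ratio with the supplementary round is $\Theta(\min(C,\sqrt m))$.
\end{theorem}

The proof is in Appendix A. This result separates the two sources of loss. The term $K$ arises because the clock may fail to elicit compatible bundles. The term $\log m$ arises because prices may fail to reveal which of the elicited bundles are valuable.

\subsection{Budget Constraints}
Suppose that bidder $i$ has a budget $B_i$, which the auctioneer need not know. In each round, she maximizes $v_i(S)-p(S)$ subject to $|S|\leq C$ and $p(S)\leq B_i$, and she names $\emptyset$ if the maximum is zero. We measure efficiency by \textit{liquid welfare} (LW) \citep{DL2014,ST2013}, which is the SW for the capped valuations $\bar v_i(S):=\min(v_i(S),B_i)$. Let $\LW$ and $\LW^{\OPT}$ denote the LW of the output and the optimal LW, respectively.

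Such a bidder need not be truthful for $\bar v_i$, since she may prefer one bundle to another although both are worth more than her budget. However, she still satisfies \eqref{weak} for $\bar v_i$.

\begin{theorem}
\label{budget}
It holds that $\LW^{\OPT}\leq(\Gamma+1)\LW+2\Gamma nm\varepsilon$.
\end{theorem}
\begin{proof}
The valuation $\bar v_i$ is monotone and $C$-bounded. Let $\bar u_i(p)$ be the corresponding utility, and let $S$ be the set named at prices $p$. We claim that $\bar v_i(S)\geq\bar u_i(p)$. We may assume that $\bar u_i(p)>0$. Let $X$ attain $\bar u_i(p)$ with $|X|\leq C$. Then $p(X)<B_i$, and hence
\[
v_i(S)\geq v_i(S)-p(S)\geq v_i(X)-p(X)\geq\bar u_i(p).
\]
Since also $B_i\geq\bar u_i(p)$, the claim follows. Thus, Theorem \ref{key} gives
\[
\LW^{\OPT}\leq\sum_i\bar u_i(p^T)+\Gamma(R+2nm\varepsilon).
\]
A bidder with $\bar u_i(p^T)>0$ bids in round $T$, and she wins by Lemma \ref{final}. By the claim, her capped value is at least $\bar u_i(p^T)$. Hence, $\sum_i\bar u_i(p^T)\leq\LW$. The price of a bid is at most both its value and the budget, so $R\leq\LW$ as well.
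\end{proof}

The order of this bound is tight, since LW equals SW when budgets are large.

\subsection{Nonuniform Increments}
The auctioneer may wish to use different increments for different items and rounds. Our guarantee degrades only linearly with their spread. The proof is in Appendix A.

\begin{theorem}
\label{nonuniform}
Let $\kappa\geq1$. Suppose that line 4 of Algorithm \ref{CCA} raises the price of an item named by $d$ bidders by any amount in $[\varepsilon d,\kappa\varepsilon d]$. Then Theorems \ref{upper} and \ref{key} hold with $\kappa\Gamma$ in place of $\Gamma$.
\end{theorem}

\section{Discussions}
We determined the order of the welfare ratio of the CCA, with and without a supplementary round. We did not optimize the constants, and those in our upper and lower bounds are far apart.

For arbitrary valuations, another rule for raising item prices cannot improve the order $\sqrt m$ \citep{BN2010}. For small bundles, the situation may be different. Theorem \ref{lower} concerns increments proportional to demand. It remains open whether a rule that uses the history of bids can achieve the ratio $O(C)$ without a supplementary round.

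Our results concern truthful bidding and, more generally, bidding that satisfies \eqref{weak} without exceeding values. They are not statements about equilibria. Bounding the price of anarchy of the CCA, a direction suggested by \citet{BCHV2016}, requires further ideas. The bounds in Sections 8.1 and 8.2 hold for arbitrary bids of size at most $C$, and they may be useful for this purpose.

\section{Proof of Theorem \ref{key}}
By scaling all values and prices, we assume that $\varepsilon=1$. Define
\[
\rho:=R+2nm.
\]

\subsection{Conflicts with Earlier Bids}
The \textit{load} of a set $F$ of bids is the vector whose $j$-th entry is $|\{b\in F\colon j\in S_b\}|$. For an integer $t\geq0$, let $\ell^t$ be the load of all bids made by round $t$. Line 4 of Algorithm \ref{CCA} gives $p^t=\ell^t$.

We define the \textit{weight} of a bid $b$ by $\pi_b:=\ell^{t_b}(S_b)$, and we write $\pi(F):=\sum_{b\in F}\pi_b$. The weight of $b$ exceeds its price by at most $n|S_b|$. Since the bundles in a packing are disjoint, we have
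\begin{equation}
\label{packing}
\pi(P)\leq R+nm\leq\rho\qquad\text{for every packing }P.
\end{equation}
In particular, $\pi_b\leq\rho$ for every bid $b$.

Order the bids by round, breaking ties by bidder, and denote this order by $\preceq$. By the definition of the weight, it holds that
\begin{equation}
\label{overlap}
\sum_{b'\preceq b}|S_b\cap S_{b'}|\leq\pi_b.
\end{equation}

\begin{lemma}
\label{conflicts}
The following holds:
\begin{itemize}
\item[(i)] A bid $b$ conflicts with at most $t_b+\pi_b-2$ bids that precede it.
\item[(ii)] Every set $F$ of bids contains a packing $P$ with $|F|\leq\sum_{b\in P}(t_b+\pi_b)$.
\item[(iii)] The load $x$ of a nonempty set $F$ of bids satisfies $\|x\|_2^2\leq2\pi(F)$ and $\|x\|_\infty\leq\max_{b\in F}\pi_b$.
\item[(iv)] For every integer $s\geq m\rho$, it holds that $p^s=p^T$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) At most $t_b-1$ preceding bids have the same bidder as $b$. The term $b'=b$ in \eqref{overlap} is at least $1$, so at most $\pi_b-1$ preceding bids share an item with $b$.

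(ii) Repeatedly add the last remaining bid $b$ of $F$ to $P$, and delete $b$ and all remaining bids that conflict with it. The result is a packing. By (i), the step for $b$ deletes at most $t_b+\pi_b$ bids.

(iii) By \eqref{overlap}, we have
\[
\|x\|_2^2=\sum_{b,b'\in F}|S_b\cap S_{b'}|\leq2\sum_{b\in F}\sum_{b'\preceq b}|S_b\cap S_{b'}|\leq2\pi(F).
\]
If $x_j>0$ and $b$ is the last bid of $F$ containing $j$, then \eqref{overlap} also gives $x_j\leq\pi_b$.

(iv) By (iii), each item belongs to at most $\rho$ bids, so there are at most $m\rho$ bids. The auction stops in any round without bids. Hence, no bid is made after round $m\rho$.
\end{proof}

\subsection{Expensive and Cheap Bids}
We call a bid $b$ \textit{expensive} if $\pi_b>t_b$, and \textit{cheap} otherwise. Let $h_i$ be the number of expensive bids of bidder $i$ in the whole auction. For an integer $s\geq0$, let $L_s$ be the set of cheap bids made by round $s$, and let $y^s$ be its load. Let $z^s$ be the load of the expensive bids made by round $s$. Both vectors are nondecreasing in $s$ and constant for $s\geq T$, and
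\[
\ell^s=y^s+z^s.
\]

\begin{lemma}
\label{expensive}
It holds that $\sum_i h_i\leq2\rho$ and $z^T(M)\leq2K\rho$.
\end{lemma}
\begin{proof}
Let $F$ be the set of expensive bids, and take the packing $P\subseteq F$ from Lemma \ref{conflicts} (ii). Since $t_b<\pi_b$ on $F$, we have $|F|\leq2\pi(P)\leq2\rho$ by \eqref{packing}.

Each bid has at most $C$ items, and thus $z^T(M)\leq2C\rho$. Moreover, Lemma \ref{conflicts} (iii) gives $\|z^T\|_2^2\leq2\rho|F|\leq4\rho^2$. By the Cauchy--Schwarz inequality, $z^T(M)\leq2\sqrt m\,\rho$.
\end{proof}

There may be many more cheap bids, but they can be partitioned into few packings.

\begin{lemma}
\label{cheap}
For every integer $s\geq0$, it holds that
\[
\pi(L_s)\leq2s\rho,\qquad\|y^s\|_2\leq2\sqrt{s\rho},\qquad\|y^s\|_\infty\leq s.
\]
\end{lemma}
\begin{proof}
We may assume that $L_s\neq\emptyset$. Each $b\in L_s$ satisfies $\pi_b\leq t_b\leq s$. By Lemma \ref{conflicts} (i), it conflicts with fewer than $2s$ preceding bids. We can therefore color $L_s$ with $2s$ colors in the order $\preceq$, so that conflicting bids receive different colors. Each color class is a packing, and \eqref{packing} gives $\pi(L_s)\leq2s\rho$. The other two bounds follow from Lemma \ref{conflicts} (iii).
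\end{proof}

Fix an optimal allocation $(O_1,\ldots,O_n)$ with $|O_i|\leq C$ for each $i$. Let $I^*:=\{i\colon O_i\neq\emptyset\}$, so that $|I^*|\leq m$. The next proposition bounds the prices of the optimal bundles, even when each of them is evaluated in a different round.

\begin{proposition}
\label{start}
For any nonnegative integers $(s_i)_{i\in I^*}$, it holds that
\[
\OPT\leq\sum_{i\in I^*}u_i^{s_i}+K\Bigl(3\rho+\sum_{i\in I^*}s_i\Bigr).
\]
\end{proposition}
\begin{proof}
For each $i\in I^*$, the definition of utility gives
\begin{equation}
\label{useone}
v_i(O_i)-u_i^{s_i}\leq p^{s_i}(O_i)=y^{s_i}(O_i)+z^{s_i}(O_i).
\end{equation}
Since the sets $O_i$ are disjoint, Lemma \ref{expensive} gives $\sum_{i\in I^*}z^{s_i}(O_i)\leq z^T(M)\leq2K\rho$.

Let $\sigma:=\sum_{i\in I^*}s_i$. The bound on $\|y^s\|_\infty$ gives $\sum_{i\in I^*}y^{s_i}(O_i)\leq C\sigma$. The bound on $\|y^s\|_2$ and two applications of the Cauchy--Schwarz inequality give
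\[
\sum_{i\in I^*}y^{s_i}(O_i)\leq\sum_{i\in I^*}2\sqrt{|O_i|s_i\rho}\leq2\sqrt{m\sigma\rho}\leq\sqrt m\,(\rho+\sigma).
\]
Hence, this sum is at most $K(\rho+\sigma)$. Summing \eqref{useone} over $I^*$ completes the proof.
\end{proof}

\subsection{The Decrease in Utilities}
For the utility of a bidder to fall, the prices of the bundles that she has named must be high. If many of her bids are cheap, Lemma \ref{cheap} limits how fast this can happen.

\begin{proposition}
\label{doubling}
Let $s$ be a positive even integer, and let $I$ be a set of bidders with $h_i\leq s/4$ for each $i\in I$. Then it holds that
\[
\sum_{i\in I}(u_i^s-u_i^{2s})\leq31\rho+4\bigl(z^{2s}(M)-z^{s/2}(M)\bigr).
\]
\end{proposition}
\begin{proof}
If $s\geq T$, the left-hand side is zero. Bidders with $u_i^s=0$ contribute nothing to it. Thus, we may assume that $s<T$ and $u_i^s>0$ for each $i\in I$.

By \eqref{weak}, each $i\in I$ bids in every round $t$ with $s/2<t\leq s$. At least $s/2-h_i\geq s/4$ of these bids are cheap. Let $F\subseteq L_s$ be the set of all such cheap bids, and let $\Delta:=z^{2s}-z^{s/2}$.

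Consider $b=(i,t)\in F$. By \eqref{weak}, we have $v_i(S_b)\geq u_i^{t-1}\geq u_i^s$. We also have $u_i^{2s}\geq v_i(S_b)-p^{2s}(S_b)$. Therefore,
\begin{equation}
\label{usetwo}
u_i^s-u_i^{2s}\leq p^{2s}(S_b)=y^{2s}(S_b)+z^{s/2}(S_b)+\Delta(S_b).
\end{equation}
Since $t>s/2$, the middle term satisfies $z^{s/2}(S_b)\leq\ell^t(S_b)=\pi_b$.

We now sum \eqref{usetwo} over $F$. Its left-hand side is nonnegative, and each bidder in $I$ appears at least $s/4$ times. The load of $F$ is at most $y^s$ in every coordinate. Hence,
\begin{align*}
\frac s4\sum_{i\in I}(u_i^s-u_i^{2s})
&\leq\langle y^s,y^{2s}\rangle+\pi(L_s)+\langle y^s,\Delta\rangle\\
&\leq\|y^s\|_2\,\|y^{2s}\|_2+\pi(L_s)+\|y^s\|_\infty\,\Delta(M)\\
&\leq4\sqrt2\,s\rho+2s\rho+s\,\Delta(M),
\end{align*}
where the last inequality follows from Lemma \ref{cheap}. Multiplying by $4/s$ and using $16\sqrt2+8\leq31$, we obtain the claim.
\end{proof}

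The expensive bids enter this bound only through the \textit{increase} in their load. They will therefore be charged a constant number of times over the whole auction. This is why $K$ and $\log m$ add.

\subsection{Summing over the Auction}
\begin{proof}[Proof of Theorem \ref{key}]
For $i\in I^*$, let $s_i$ be the smallest power of two that is at least $\max(\rho/m,4h_i)$. Since $\rho/m\geq2$, this is a positive even integer, and $s_i\leq2\rho/m+8h_i$. By $|I^*|\leq m$ and Lemma \ref{expensive}, we have $\sum_{i\in I^*}s_i\leq18\rho$. Proposition \ref{start} gives
\begin{equation}
\label{first}
\OPT\leq\sum_{i\in I^*}u_i^{s_i}+21K\rho.
\end{equation}

Let $\mathcal S$ be the set of powers of two in $[\rho/m,m\rho)$. It has at most $2\log m+1$ elements. By Lemma \ref{conflicts} (iv), utilities are constant from round $m\rho$ onward. Thus, telescoping gives
\[
\sum_{i\in I^*}(u_i^{s_i}-u_i^T)=\sum_{s\in\mathcal S}\ \sum_{i\in I^*:\,s_i\leq s}(u_i^s-u_i^{2s}).
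\]
If $s_i\leq s$, then $h_i\leq s/4$, so Proposition \ref{doubling} applies to each inner sum. Each round lies in at most two of the intervals $(s/2,2s]$ with $s\in\mathcal S$. By Lemma \ref{expensive}, we obtain
\begin{equation}
\label{second}
\sum_{i\in I^*}(u_i^{s_i}-u_i^T)\leq31\rho\,|\mathcal S|+8z^T(M)\leq(62\log m+31+16K)\rho.
\end{equation}
Since utilities are nonnegative, \eqref{first} and \eqref{second} give $\OPT\leq\sum_i u_i^T+\Gamma\rho$.
\end{proof}

\appendix
\section{Omitted Proofs}
We use the notation of Section 8, again with $\varepsilon=1$.

\begin{proof}[Proof of Theorem \ref{supplementary}]
Let $\rho^+:=\SW^++2nm$. Since $R\leq\SW\leq\SW^+$, we have $\rho\leq\rho^+$. For each bidder $i$, let $\tau_i$ be the largest $t\in\{1,\ldots,T\}$ with $u_i^{t-1}\geq t$, and let $\tau_i:=0$ if there is none.

For $1\leq t\leq\tau_i$, we have $u_i^{t-1}\geq u_i^{\tau_i-1}\geq t$. Hence, $(i,t)$ is a bid whose value is at least $t$. Applying Lemma \ref{conflicts} (ii) to the set of all these bids, we find a packing $P$ with
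\[
\sum_i\tau_i\leq\sum_{b\in P}(t_b+\pi_b)\leq\sum_{b\in P}v_{i_b}(S_b)+\rho\leq2\rho^+.
\]
If $\tau_i<T$, then $u_i^{\tau_i}<\tau_i+1$. Otherwise, $u_i^{\tau_i}=u_i^T$. By Lemma \ref{final}, it follows that
\[
\sum_i u_i^{\tau_i}\leq\sum_i\tau_i+n+\SW^+\leq3\rho^+.
\]
Proposition \ref{start} with $s_i=\tau_i$ now gives $\OPT\leq(3+5K)\rho^+\leq8K\rho^+$.

If $\varepsilon$ is fine and $\OPT>0$, then $\SW^+\geq nm$, and the ratio is at most $24K$. In Example \ref{additive}, any two bids conflict, so its lower bound also applies to $\SW^+$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nonuniform}]
We define loads and weights as in Section 8. Prices are still nondecreasing and change only through bids, and now $\ell^t\leq p^t\leq\kappa\ell^t$. The first of these inequalities gives \eqref{packing}, so Lemmas \ref{conflicts}--\ref{cheap} hold without change. The remaining uses of $p^t=\ell^t$ are the equalities in \eqref{useone} and \eqref{usetwo}. In each of them, the price is now at most $\kappa$ times the right-hand side. This multiplies the second term in Proposition \ref{start} and the bound in Proposition \ref{doubling} by $\kappa$. Section 8.4 then gives Theorem \ref{key} with $\kappa\Gamma$. Lemma \ref{final} does not depend on the increments, so Theorem \ref{upper} follows as before.
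\end{proof}

\end{document}
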